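\documentclass{amsart}
\usepackage{mathptmx, amscd, amssymb, amsmath, enumerate, hyperref}

\DeclareMathAlphabet{\mathcal}{OMS}{cmsy}{m}{n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\to{\longrightarrow}
\def\codim{\operatorname{codim}}
\def\rank{\operatorname{rank}}
\def\Sing{\operatorname{Sing}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calI{\mathcal{I}}
\def\calJ{\mathcal{J}}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\calP{\mathcal{P}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
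\def\calW{\mathcal{W}}

\begin{document}
\title[A short proof of stabilization]{A short proof of stabilization for the cohomology of thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatt, Blickle, Lyubeznik, Singh, and Zhang proved that, in characteristic zero, the cohomology of a vector bundle on the thickenings of a local complete intersection $X\subset\PP^n$ stabilizes in degrees below the codimension of the singular locus. We deduce this theorem directly from Serre vanishing, Grothendieck vanishing, and Serre duality. The point is to apply Serre vanishing once, over a polynomial ring, to the subalgebra that the partial derivatives generate in the symmetric algebra of the twisted normal bundle. Neither derived categories nor ample vector bundles are needed. Separately, we shorten the same authors' proof of Kodaira vanishing for thickenings.
\end{abstract}
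\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{section:introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\FF$ be a field, and let $X\subset\PP^n_\FF$ be a closed local complete intersection (lci) subscheme of pure dimension $d$, with ideal sheaf $\calI$; we allow $X$ to be reducible or nonreduced. The powers $\calI^t$ define the thickenings
\[
X=X_1\subset X_2\subset X_3\subset\cdots,
\]
and a coherent sheaf $\calF$ on $\PP^n$ has restrictions $\calF_t=\calF/\calI^t\calF$ to these. Write $\Sing X$ for the locus where $X$ is not smooth, and $s$ for its dimension, so that
\[
\codim(\Sing X)=d-s.
\]
For smooth $X$ we take $s=0$, and read this formula as a definition. This notation is fixed throughout. Our purpose is to give a short and elementary proof of the following theorem of Bhatt, Blickle, Lyubeznik, Singh, and Zhang, \cite[Theorem~1.1]{BBLSZ}:

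\begin{theorem}
\label{theorem:main}
Suppose $\FF$ has characteristic zero. If the coherent sheaf $\calF$ is flat along~$X$, and $k<\codim(\Sing X)$, then restriction
\[
H^k(X_{t+1},\calF_{t+1})\to H^k(X_t,\calF_t)
\]
is bijective for all sufficiently large $t$.
\end{theorem}

The hypotheses on the characteristic, on the singularities, and on $k$ are all needed, see \cite[\S5]{BBLSZ}. For smooth $X$, the theorem goes back to Hartshorne's proof of \cite[Theorem~8.1~(b)]{Ha1}. He used Serre duality to reduce to a vanishing statement for symmetric powers of the normal bundle $\calN=(\calI/\calI^2)^\vee$, which holds because $\calN$ is ample. That reduction is used in \cite{BBLSZ}, and we use it as well. For singular $X$ the normal bundle need not be ample, and the difficulty lies in proving the following substitute:

\begin{theorem}
\label{theorem:normal}
Let $\FF$ be arbitrary, and let $\calG$ be a coherent sheaf on $X$. There is an integer~$m_0$ such that
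\[
H^i(X,\Sym^t(\calN)\otimes\calG(j))=0
\]
whenever $i>s$, $t\ge0$, and $t+j\ge m_0$.
\end{theorem}

The case $j=0$ says that $\calN$ is $s$-ample, and is \cite[Theorem~1.3]{BBLSZ}. It is proved there by placing $\calN$ in an exact triangle with $\calT_{\PP^n}|_X$ and the shifted derived dual of $\Omega^1_X$, taking symmetric powers in the filtered derived category, and estimating a triply indexed family of graded pieces with the help of the ampleness of $\calT_{\PP^n}$.

Our proof treats all the symmetric powers at once. The partial derivatives $\partial/\partial x_a$ give sections of $\calN(-1)$, and these generate a subalgebra of $\bigoplus_t\Sym^t(\calN(-1))$. The subalgebra is a single coherent sheaf on $X\times\mathbb{A}^{n+1}$, so one sufficiently positive twist kills its higher cohomology. The quotient by the subalgebra is supported on $\Sing X$, so it has no cohomology in degrees above $s$. This is the entire argument; it is written out in~\S\ref{section:stabilization}, which contains complete proofs of Theorems~\ref{theorem:main} and~\ref{theorem:normal}.

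Both halves of the argument have precedents. Assembling all powers into one finitely generated module over a larger polynomial ring is the method of Cutkosky, Herzog, and Trung \cite{CHT}, and of Kodiyalam \cite{Ko}, for bounding the regularity of powers of an ideal. The work closest to ours is that of Dao and Monta\~no \cite[\S2]{DM}, who apply this method to symmetric powers of the normal module and then use duality. They obtain stabilization when the homogeneous coordinate ring is Cohen-Macaulay and the whole normal module is generated in negative degrees. Discarding sheaves supported on a base locus is likewise a familiar device for line bundles; see K\"uronya \cite[Theorem~C]{Ku}. (That theorem concerns the dimension of the base locus itself, and on $\PP(\calN)$ the evident bound for this is $s+\rank\calN-1$ rather than $s$.) We also mention the sequel \cite{BBLSZ2}, where Serre vanishing and derived divided powers yield an asymptotic vanishing theorem for thickenings in any characteristic.

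The other principal result on thickenings in \cite{BBLSZ} is a form of the Kodaira vanishing theorem, \cite[Theorem~1.4]{BBLSZ}:

\begin{theorem}
\label{theorem:kodaira}
If $\FF$ has characteristic zero, then $H^k(X_t,\calO_{X_t}(j))=0$ whenever $t\ge1$, $j<0$, and $k<\codim(\Sing X)$.
\end{theorem}

As a complement, we prove this in \S\ref{section:kodaira}, which plays no role in the proof of Theorem~\ref{theorem:main}. Here we keep the strategy of \cite{BBLSZ} and its use of Steenbrink's vanishing theorem, but an explicit Koszul complex lets us bypass the cotangent complex.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stabilization via Serre vanishing}
\label{section:stabilization}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our statements are unaffected by extending the ground field, so we take $\FF$ to be algebraically closed. We use three textbook theorems:
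\begin{enumerate}[\quad\rm(1)]
\item \emph{Serre vanishing}, \cite[III.5.2]{Ha2}. If $A$ is a noetherian ring and $\calM$ is a coherent sheaf on a closed subscheme $Y\subset\PP^n_A$, then there is an integer $m_0$ with $H^i(Y,\calM(m))=0$ for all $i>0$ and $m\ge m_0$.

\item \emph{Grothendieck vanishing}, \cite[III.2.7 and III.2.10]{Ha2}. If a sheaf of abelian groups on a noetherian space is zero outside a closed subset of dimension at most $s$, then its cohomology vanishes in degrees greater than $s$.

\item \emph{Serre duality}, \cite[III.7.7]{Ha2}. If $\calE$ is a vector bundle on a projective Cohen-Macaulay scheme $Y$ of pure dimension $d$ over $\FF$, with dualizing sheaf $\omega_Y$, then $H^k(Y,\calE)$ is dual to $H^{d-k}(Y,\calE^\vee\otimes\omega_Y)$.
\end{enumerate}

\subsection*{Sheaves generated outside a closed subset}

The first two theorems combine as follows; here $X$ may be any closed subscheme of $\PP^n$, and $s$ any nonnegative integer.

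\begin{lemma}
\label{lemma:uniform}
Let $\calE$ and $\calG$ be coherent sheaves on $X$. Suppose global sections $e_0,\dots,e_r$ generate $\calE$ outside a closed subset $Z$ of dimension at most $s$. Then there is an integer $m_0$ such that
\[
H^i(X,\Sym^t(\calE)\otimes\calG(m))=0\quad\text{for all } i>s,\ t\ge0,\text{ and } m\ge m_0.
\]
\end{lemma}

\begin{proof}
Let $A=\FF[y_0,\dots,y_r]$ be a polynomial ring. Substituting $e_a$ for $y_a$ defines a map
\[
A\otimes_\FF\calG\ \to\ \calS:=\bigoplus_{t\ge0}\Sym^t(\calE)\otimes\calG
\]
of quasi-coherent $A\otimes_\FF\calO_X$-modules, where $y_a$ acts on $\calS$ as multiplication by $e_a$. Let $\calM$ be its image, and consider the exact sequence
\[
H^i(X,\calM(m))\to H^i(X,\calS(m))\to H^i(X,(\calS/\calM)(m)).
\]

A quasi-coherent $A\otimes_\FF\calO_X$-module is the same thing as a quasi-coherent sheaf on the scheme $X_A=X\times\Spec A\subset\PP^n_A$. This identification preserves twists, and it preserves cohomology because $X_A\to X$ is affine. As a quotient of $A\otimes_\FF\calG$, the sheaf $\calM$ is coherent on~$X_A$. Serre vanishing over $A$ thus gives an $m_0$ such that the left term is zero for all $i>0$ and $m\ge m_0$.

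Outside $Z$, the monomials of degree $t$ in the $e_a$ generate $\Sym^t(\calE)$, so $\calS/\calM$ is zero there. By Grothendieck vanishing, the right term is zero for all $i>s$ and all $m$.

Hence $H^i(X,\calS(m))=0$ for $i>s$ and $m\ge m_0$, and the same holds for each direct summand of $\calS(m)$.
\end{proof}

\subsection*{Local complete intersections}

Since $X$ is lci, it is Cohen-Macaulay, the sheaf $\calI/\calI^2=\calN^\vee$ is a vector bundle, and $\calI^t/\calI^{t+1}=\Sym^t(\calN^\vee)$; see \cite[II.8.21A]{Ha2}.

\begin{proof}[Proof of Theorem~\ref{theorem:normal}]
Consider the maps
\[
\calO_X^{\oplus(n+1)}\to\calT_{\PP^n}(-1)|_X\to\calN(-1).
\]
The first is the surjection from the Euler sequence. The second is obtained by dualizing and twisting $\calI/\calI^2\to\Omega^1_{\PP^n}|_X$, and is surjective wherever $X$ is smooth, \cite[II.8.17]{Ha2}. So Lemma~\ref{lemma:uniform} applies with $\calE=\calN(-1)$ and $Z=\Sing X$. It remains to note that
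\[
\Sym^t(\calN)\otimes\calG(j)\ \cong\ \Sym^t(\calN(-1))\otimes\calG(t+j).\qedhere
\]
\end{proof}

We conclude with Hartshorne's duality argument:

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The stalks of $\calF$ at points of $X$ are free. Hence $\calF_1$ is a vector bundle on~$X$, and there are exact sequences
\begin{equation}
\label{equation:thickening}
0\to\Sym^t(\calN^\vee)\otimes\calF_1\to\calF_{t+1}\to\calF_t\to0.
\end{equation}
Pair $\Sym^t(\calN)$ with $\Sym^t(\calN^\vee)$ by the rule
\[
\langle v_1\cdots v_t,\ w_1\cdots w_t\rangle=\sum_{\sigma\in S_t}w_1(v_{\sigma(1)})\cdots w_t(v_{\sigma(t)}).
\]
In the monomial bases given by dual local frames, this pairing is diagonal, with products of factorials as its diagonal entries. It is therefore perfect in characteristic zero. By Serre duality, $H^k(X,\Sym^t(\calN^\vee)\otimes\calF_1)$ is then dual to
\[
H^{d-k}(X,\Sym^t(\calN)\otimes\calF_1^\vee\otimes\omega_X).
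\]
Since $d-k>s$, this group is zero for $t\gg0$ by Theorem~\ref{theorem:normal}. Now \eqref{equation:thickening} shows that
\[
H^k(X_{t+1},\calF_{t+1})\to H^k(X_t,\calF_t)
\]
is injective for $t\gg0$. The dimensions of these vector spaces are finite and eventually nonincreasing, so they are eventually constant. From then on, the maps are bijective.
\end{proof}

\begin{example}
To see why the proof of Lemma~\ref{lemma:uniform} passes to the subsheaf $\calM$, let $X$ be the hypersurface defined by a form $g$ of degree $e$, and take $\calG=\calO_X$. Then $\calN(-1)=\calO_X(e-1)$, the sections are the derivatives $\partial g/\partial x_a$, and
\[
\calM=\bigoplus_{t\ge0}\calJ^t(te-t)\ \subset\ \bigoplus_{t\ge0}\calO_X(te-t)=\calS,
\]
where $\calJ\subset\calO_X$ is the Jacobian ideal. At a singular point all the derivatives vanish, so $\calS$ is not coherent on $X_A$. The twisted Rees algebra $\calM$ always is.
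\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kodaira vanishing via a Koszul complex}
\label{section:kodaira}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The sheaf $\calO_{X_t}$ has a finite filtration with quotients $\calI^a/\calI^{a+1}$, so Theorem~\ref{theorem:kodaira} is a consequence of the case $j<0$ of the following:

\begin{theorem}
\label{theorem:graded}
Suppose $\FF$ has characteristic zero. If $0\le k<d-s$ and $t\ge0$, then
\[
H^k(X,(\calI^t/\calI^{t+1})(j))=0\quad\text{for all } j<\max\{0,\,t-k\}.
\]
\end{theorem}

As in \cite[\S3]{BBLSZ}, we show that restriction to the smooth locus is injective on this group, and that it factors through a group on a resolution of singularities that vanishes by Steenbrink's theorem. For related arguments with explicit complexes, see Ein, H\`a, and Lazarsfeld \cite[Proposition~E]{EHL} in the smooth case, and Sato and Takagi \cite[\S5]{ST} in positive characteristic.

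By the Lefschetz principle, we may assume $\FF=\CC$. Set $Z=\Sing X$ and $U=X\setminus Z$. Since $s<d$, the Cohen-Macaulay scheme $X$ is generically smooth, and hence reduced. Choose a projective resolution of singularities $\pi\colon Y\to X$ that is an isomorphism over $U$, and for which $E=\pi^{-1}(Z)_{\mathrm{red}}$ is a simple normal crossings divisor. Regard $U$ as an open subset of $Y$, and set $\calL=\pi^*\calO_X(1)$. Applying \cite[Theorem~2~(a$'$)]{St} to each irreducible component of $X$ gives:

\begin{theorem}[Steenbrink]
\label{theorem:steenbrink}
If $a+b<d$ and $m<0$, then $H^a(Y,\Omega^b_Y(\log E)\otimes\calL^m)=0$.
\end{theorem}

We also recall the Koszul complex of a map $\theta\colon\calW\to\calP$ of vector bundles,
\[
K_t(\theta)\colon\quad\Sym^t(\calW)\to\Sym^{t-1}(\calW)\otimes\calP\to\cdots\to\wedge^t\calP.
\]
It sits in degrees $0,\dots,t$, and its differential sends $w_1\cdots w_a\otimes\eta$ to
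\[
\sum_i w_1\cdots\widehat{w_i}\cdots w_a\otimes(\theta(w_i)\wedge\eta).
\]
If $\theta$ is surjective, then $K_t(\theta)$ is a resolution of $\Sym^t(\ker\theta)$. Indeed, a local splitting of $\theta$ identifies $\bigoplus_tK_t(\theta)$ with the de~Rham complex of a polynomial algebra over $\Sym(\ker\theta)$, and the Poincar\'e lemma applies since the characteristic is zero.

\begin{proof}[Proof of Theorem~\ref{theorem:graded}]
Let $f\colon Y\to\PP^n$ be the map induced by $\pi$, and set $\calW=(\calL^{-1})^{\oplus(n+1)}$. Pull the Euler sequence back to $Y$, and define a vector bundle $\calP$ by the pushout diagram
\[
\begin{CD}
0@>>>f^*\Omega^1_{\PP^n}@>>>\calW@>>>\calO_Y@>>>0\\
@.@VVV@VV{\theta}V@|\\
0@>>>\Omega^1_Y(\log E)@>>>\calP@>>>\calO_Y@>>>0.
\end{CD}
\]
The left vertical map factors through $\pi^*\Omega^1_X$, so it kills the image of $\pi^*(\calI/\calI^2)$. This yields a map $\pi^*(\calI/\calI^2)\to\ker\theta$. Over $U$, the conormal sequence shows that this map is an isomorphism and that $\theta$ is surjective. Setting
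\[
\calG=\Sym^t(\calI/\calI^2)(j)\quad\text{and}\quad K^\bullet=K_t(\theta)\otimes\calL^j,
\]
we obtain a map of complexes $\pi^*\calG\to K^\bullet$ that is a quasi-isomorphism over $U$. Restriction from $X$ to $U$ therefore factors through hypercohomology as
\[
H^k(X,\calG)\to\mathbb{H}^k(Y,K^\bullet)\to\mathbb{H}^k(U,K^\bullet)\cong H^k(U,\calG).
\]
As $\calG$ is a vector bundle on a Cohen-Macaulay scheme, its local cohomology sheaves along $Z$ vanish in degrees less than $d-s$. Thus $H^k_Z(X,\calG)=0$, and the composite above is injective.

It remains to prove that $\mathbb{H}^k(Y,K^\bullet)=0$. For this, it is enough that $H^{k-b}(Y,K^b)=0$ for each $b$ with $0\le b\le\min\{k,t\}$. The bundle $K^b$ is a direct sum of copies of $\wedge^b\calP\otimes\calL^m$, where
\[
m=j+b-t\ \le\ j-\max\{0,\,t-k\}\ <\ 0.
\]
The bottom row of the diagram gives an exact sequence
\[
0\to\Omega^b_Y(\log E)\to\wedge^b\calP\to\Omega^{b-1}_Y(\log E)\to0,
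\]
whose right term is zero if $b=0$. Since $k<d$, Theorem~\ref{theorem:steenbrink} shows that $H^{k-b}$ vanishes for both outer terms after tensoring with $\calL^m$, and hence also for the middle term.
\end{proof}

\begin{remark}
For $\calF=\calO_{\PP^n}(j)$, Theorem~\ref{theorem:graded} and the sequence \eqref{equation:thickening} give explicit bounds in Theorem~\ref{theorem:main}. The restriction map is injective when $k<d-s$ and $t\ge j+k+1$, and bijective when $k<d-s-1$ and $t\ge j+k+2$. The corresponding bound in \cite[Remark~2.18]{BBLSZ} is $t\ge j+d+2$.
\end{remark}

\end{document}
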